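# Higher exact dg categories: cluster tilting realization and a sharp criterion for n-exangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki and Nakaoka proved that the homotopy category of an $n$-exact dg category is $n$-exangulated under a cohomological vanishing hypothesis. They also proved that $n$-cluster tilting subcategories of exact dg categories are $n$-exact. We replace the vanishing hypothesis by a necessary and sufficient condition, and we prove the converse of the second theorem: every weakly idempotent complete $n$-exact dg category is $n$-cluster tilting in a unique weakly idempotent complete exact dg category. Both results rest on an embedding theorem for arbitrary $n$-exact dg categories. We also show that weak idempotent completeness cannot be dropped, answering a question of Kvamme.

## 1. Introduction

Fix $n\ge2$. We abbreviate "weakly idempotent complete" to WIC. For a dg category, this refers to its homotopy category.

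### Previous results

Mochizuki and Nakaoka [MN] attach to an $n$-exact dg category $(\mathscr A,\mathcal S)$ a bifunctor $\mathbb E$ on $\mathcal A=H^0\mathscr A$ and a candidate realization $\mathfrak s$. Their main theorem [MN, Theorem 6.13] says that $(\mathcal A,\mathbb E,\mathfrak s)$ is $n$-exangulated if
$$H^i\mathscr A(A,B)=0\quad\text{for all }A,B\text{ and }-n<i<0.\tag{V}$$
Earlier sufficient conditions, for cluster tilting subcategories, are due to Geiss–Keller–Oppermann [GKO] and Herschend–Liu–Nakaoka [HLN2].

Their second theorem [MN, Theorem 7.22] says that an $n$-cluster tilting subcategory of a WIC exact dg category is $n$-exact. A converse, with uniqueness, is known in two extreme cases:

* Kvamme [Kv] proved it for ordinary WIC $n$-exact categories. He asked whether WIC is needed for existence [Kv, Question 1].
* Tomonaga [T] proved it for idempotent complete $n$-stable dg categories, in which every morphism is both an inflation and a deflation. He credits Hanihara with an independent proof of the reconstruction part.

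For $n=1$, Chen [C2] embedded every connective exact dg category in a pretriangulated one.

### New results

Let $\mathscr D$ be the dg quotient of the twisted complexes over $\mathscr A$ by the pretriangulated subcategory generated by $\mathcal S$. Put $D=H^0\mathscr D$. As usual, $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

**Theorem 1 (embedding).** *Let $(\mathscr A,\mathcal S)$ be any $n$-exact dg category.*

*(a) The map $H^i\mathscr A(A,B)\to D(A,B[i])$ is bijective for $i<n$, and $\mathbb E(C,A)\cong D(C,A[n])$ naturally. The class $\mathcal S$ consists exactly of the twisted complexes in degrees $0,\dots,n+1$ that vanish in $D$. In $D$ we have*
$$\operatorname{Hom}(\mathcal A,\mathcal A[i])=0\ \ (0<i<n),\qquad \mathcal A[n-1]*\mathcal A\subseteq\mathcal A*\mathcal A[1]*\dots*\mathcal A[n-1].\tag{R}$$

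*(b) Conversely, let $\mathscr C$ be pretriangulated and let $\mathcal A\subseteq H^0\mathscr C$ be an additive subcategory satisfying (R). Then the connective cover of the full dg subcategory on $\mathcal A$ is $n$-exact. Its admissible sequences are those with zero totalization.*

**Theorem 2 (realization and uniqueness).** *For any $n$-exact dg category $(\mathscr A,\mathcal S)$, the subcategory*
$$\mathcal E=(\mathcal A*\dots*\mathcal A[n-1])\cap(\mathcal A[1-n]*\dots*\mathcal A)\subseteq D$$
*is closed under extensions and summands. It therefore defines a WIC connective exact dg category $\mathscr E$.*

*(a) The bounded dg derived category of $\mathscr E$ is $\mathscr D$, and the weak idempotent completion of $\mathcal A$ is $n$-cluster tilting in $\mathcal E$. If $\mathcal A$ is WIC, the $n$-exact structure induced on $\mathscr A$ is $\mathcal S$.*

*(b) Let $\mathscr F$ be a WIC connective exact dg category that contains $\mathscr A$ as an $n$-cluster tilting subcategory and induces $\mathcal S$. Then $\mathscr F$ is quasi-equivalent to $\mathscr E$ as an exact dg category, compatibly with the inclusions of $\mathscr A$.*

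Thus the construction of [MN, Theorem 7.22] is a bijection, on equivalence classes, from WIC connective exact dg categories with a chosen $n$-cluster tilting subcategory to WIC $n$-exact dg categories.

**Theorem 3 (sharp form of the main theorem of [MN]).** *For any $n$-exact dg category the following are equivalent.*

*(a) $(\mathcal A,\mathbb E,\mathfrak s)$ is $n$-exangulated.*

*(b) For all $X\in\mathcal S$ and $B\in\mathcal A$, the complexes $\mathcal A(B,X^\bullet)$ and $\mathcal A(X^\bullet,B)$ are exact at $X^1,\dots,X^n$.*

*(c) Composition through every $E\in\mathcal E$ is nondegenerate. That is, each nonzero morphism from an object of $\mathcal A$ to $E$ has a nonzero composite with some morphism from $E$ to an object of $\mathcal A$, and dually.*

*Moreover:*

*(i) (V) implies these conditions. If $\mathscr A$ is $n$-stable, (V) is equivalent to them.*

*(ii) For $n=2$, they hold if and only if every $H^{-1}\mathscr A(B,-)$ sends deflations to surjections and every $H^{-1}\mathscr A(-,B)$ sends inflations to surjections.*

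*(iii) For every $n$, they hold in nonsplit examples with $H^i\mathscr A\neq0$ for all $i<0$.*

By Theorem 2(b), if $\mathscr A$ is given as a cluster tilting subcategory of a WIC exact dg category, condition (c) can be tested in that ambient category.

**Theorem 4.** *For every $n\ge2$ there is an ordinary $n$-exact category that is not equivalent, as an $n$-exact category, to an $n$-cluster tilting subcategory of any exact category.*

The use of defects in §4 follows Chen's treatment of $n=1$. Proposition 5.2 extends the fundamental domains of Amiot, Guo and Tomonaga [A, G, T]. The category $\mathcal E$ is a triangulated analogue of Kvamme's higher extension closure.

## 2. Conventions and quoted results

Categories are essentially small and linear over a commutative ring. Subcategories are full and closed under isomorphisms. Morphisms of dg categories are taken in the localization at quasi-equivalences. As in [MN], we use strictly connective, strictly additive models.

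### Twisted complexes

Let $\operatorname{tw}\mathscr A$ be the dg category of bounded one-sided twisted complexes, and put $K=H^0\operatorname{tw}\mathscr A$. Write $\operatorname{tw}_{[a,b]}$ for the twisted complexes in degrees $a,\dots,b$, and $K_{[a,b]}$ for their isomorphism closure in $K$. Define $K_{\le b}$ and $K_{\ge a}$ similarly.

The cone of a closed morphism $U[-1]\to V$ has terms $U^i\oplus V^i$, so $K_{[a,b]}$ is closed under extensions. Every twisted complex $X$ is the cone of a gluing map $(\sigma_{<k}X)[-1]\to\sigma_{\ge k}X$ between its brutal truncations. Closed degree zero morphisms induce morphisms of the resulting triangles [MN, §2].

Let $\bar X$ be the underlying complex over $\mathcal A$, with differentials $d_X^i$. For a closed degree zero morphism $f$, let $f^i$ be the components of $\bar f$. Define $\mathcal A$-modules
$$h^iX=K(-,X[i])|_{\mathcal A},\qquad h_iX=K(X[i],-)|_{\mathcal A}.$$
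If $X\in\operatorname{tw}_{[a,b]}$, then $h^iX=0$ for $i>b$ and $h^bX=\operatorname{coker}\mathcal A(-,d_X^{b-1})$. The dual statements hold for $h_i$.

The category $K$ embeds in the derived category of dg $\mathscr A$-modules. The standard t-structure there has heart $\operatorname{Mod}\mathcal A$ and cohomology functors $h^i$. Hence the $h^i$ detect isomorphisms, and
$$K(X,Y)\cong\operatorname{Hom}(h^bX,h^bY)\quad\text{if }h^{>b}X=0=h^{<b}Y.\tag{2.1}$$

### n-exact dg categories

An object $X\in\operatorname{tw}_{[0,n+1]}$ is *$n$-exact* if $h^iX=0$ for $i\ne n+1$ and $h_iX=0$ for $i\neq0$. (The two conditions are dual, as they are used throughout [MN]. The range printed in [MN, Definition 3.1(2)] is off by one.)

The *ends* of a closed morphism $f$ in $\operatorname{tw}_{[0,n+1]}$ are $(f^0,f^{n+1})$. A closed morphism of $n$-exact sequences is an *$n$-pullback* if $f^0=1$ and $h^{n+1}f$ is injective. It is an *$n$-pushout* if $f^{n+1}=1$ and $h_0f$ is injective. The long exact sequences show that this agrees with [MN].

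Let $\mathcal S$ be a class of $n$-exact sequences, called *admissible*. For $X\in\mathcal S$, call $d^0_X$ an *inflation* and $d_X^n$ a *deflation*. The pair $(\mathscr A,\mathcal S)$ is an *$n$-exact dg category* if:

* **(Ex0)** $\mathcal S$ contains the contractible sequences. If $X\to Y$ has ends $(1,1)$ and is invertible in $K$, then $X\in\mathcal S$ if and only if $Y\in\mathcal S$.
* **(Ex1)** Inflations and deflations are each closed under composition.
* **(Ex2)** For $Y\in\mathcal S$ and $c\colon C\to Y^{n+1}$, there is an $n$-pullback $X\to Y$ with ends $(1,c)$ and $X\in\mathcal S$. The dual holds for $n$-pushouts.

This is equivalent to [MN, Definition 4.1], by [MN, Remark 4.2, Propositions 4.3 and 4.4]. We use one elementary consequence, from the first paragraph of the proof of [MN, Proposition 4.8]:
$$\text{if }p\colon B'\to C\text{ is a deflation, so is }[g\ \ p]\colon B\oplus B'\to C\text{ for every }g.\tag{2.2}$$

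The set $\mathbb E(C,A)$ consists of the admissible $X$ with $X^0=A$ and $X^{n+1}=C$, two being identified if there is a closed morphism between them with ends $(1,1)$. Pullbacks and pushouts make $\mathbb E$ a biadditive functor, and $\mathfrak s$ sends the class of $X$ to the homotopy class of $\bar X$ [MN, Corollary 4.10, §5, Definition 6.10]. None of this uses (V).

### Exact dg categories

For a connective exact dg category $\mathscr F$, put $\mathcal F=H^0\mathscr F$. We use the following results.

* **(C1)** [C1, C2] An additive extension-closed subcategory of a pretriangulated dg category has an exact connective cover. Its conflations come from the triangles with all three terms in the subcategory.
* **(C2)** [C2, Theorem A and §3] Every $\mathscr F$ arises in this way inside its bounded dg derived category $\mathscr D^b(\mathscr F)$, which it generates. Exact morphisms from $\mathscr F$ to pretriangulated dg categories extend to $\mathscr D^b(\mathscr F)$. The higher extension groups $\mathbb E^i_{\mathcal F}$ of [GNP] are the groups $\operatorname{Hom}(-,-[i])$ there.
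* **(C3)** [Kl, Proposition 2.7] If $\mathcal F$ is WIC and $gf$ is a deflation, then so is $g$.

Since $\mathbb E^i_{\mathcal F}$ is a tensor power of $\mathbb E_{\mathcal F}$ for $i>0$, each of its elements is killed by pullback along some deflation.

A subcategory $\mathcal T\subseteq\mathcal F$ is *$n$-cluster tilting* if every object has a right $\mathcal T$-approximation that is a deflation and a left one that is an inflation, and
$$\mathcal T=\{F:\mathbb E^i_{\mathcal F}(F,\mathcal T)=0,\ 0<i<n\}=\{F:\mathbb E^i_{\mathcal F}(\mathcal T,F)=0,\ 0<i<n\}.$$
For WIC $\mathcal F$, the *induced* structure consists of the $n$-exact sequences whose first and last differentials are an inflation and a deflation of $\mathcal F$.

## 3. Rigid functors

In this section $\mathscr A$ is any connective additive dg category. Call a triangle functor $\Phi\colon K\to\mathcal C$ *rigid* if it is bijective on $K(A,B[i])$ for all $A,B\in\mathcal A$ and $i<n$.

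Fix a rigid $\Phi$ and suppress it from the notation. Then $\mathcal A\subseteq\mathcal C$, and $\mathcal C(\mathcal A,\mathcal A[i])=0$ for $0<i<n$. Put
$$\mathcal A_{[a,b]}=\mathcal A[-b]*\dots*\mathcal A[-a]\subseteq\mathcal C,\qquad \mathcal U=\mathcal A_{[1-n,0]}.$$

By the five lemma, the property "$\Phi$ is bijective on $K(X,Y[i])$ for $i\le0$ and injective for $i=1$" passes to extensions in each variable. Hence, for $X\in K_{\le b}$ and $Y\in K_{\ge a}$,
$$K(X,Y)\to\mathcal C(X,Y)\text{ is bijective if }b-a<n\text{ and injective if }b-a=n.\tag{3.1}$$
Lifting gluing maps one term at a time shows that $\mathcal A_{[a,b]}$ is the essential image of $K_{[a,b]}$.

Let $\mathcal S_\Phi=\{X\in\operatorname{tw}_{[0,n+1]}:\Phi X=0\}$. Take $X\in\mathcal S_\Phi$, with $A=X^0$ and $C=X^{n+1}$. The gluing map $\alpha\colon A[-1]\to\sigma_{\ge1}X$ is invertible in $\mathcal C$. Let $\beta\colon C[-n-1]\to\sigma_{\ge1}X$ be the inclusion, and define
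$$\delta_X=(\alpha^{-1}\beta)[n+1]\in\mathcal C(C,A[n]).$$

**Lemma 3.1.** *Let $X,Y\in\mathcal S_\Phi$, with $A=X^0$ and $C=X^{n+1}$.*

1. *$X$ is $n$-exact. For $B\in\mathcal A$, the differentials and $\delta_X$ give exact sequences*
$$\mathcal A(B,X^n)\to\mathcal A(B,C)\to\mathcal C(B,A[n]),$$
$$\mathcal A(X^1,B)\to\mathcal A(A,B)\to\mathcal C(C,B[n])\to\mathcal C(X^n,B[n]).$$
2. *A closed morphism $X\to Y$ with ends $(a,c)$ exists if and only if $a[n]\delta_X=\delta_Yc$. It is an $n$-pullback if $a=1$, an $n$-pushout if $c=1$, and invertible in $K$ if both hold.*
3. *A morphism $\delta\colon C'\to A'[n]$, with $A',C'\in\mathcal A$, equals $\delta_Z$ for some $Z\in\mathcal S_\Phi$ if and only if its cocone lies in $\mathcal U$.*
4. *A morphism $g$ of $\mathcal A$ equals $d_Z^n$ for some $Z\in\mathcal S_\Phi$ if and only if its cocone in $\mathcal C$ lies in $\mathcal U$.*

*Proof.* (1) By (3.1), the groups $K(B[-i],X)$ for $i\le n$, and $K(X,B[-i])$ for $i\ge1$, embed in zero groups. So $X$ is $n$-exact.

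With $W=\sigma_{[1,n]}X$, there is a triangle in $\mathcal C$
$$C[-n-1]\xrightarrow{\delta_X[-n-1]}A[-1]\to W\to C[-n].\tag{3.2}$$
By rigidity, $X^n[-n]\to W$ induces a surjection on $\mathcal C(B[-n],-)$ and an injection on $\mathcal C(-,B)$. Likewise $W\to X^1[-1]$ induces a surjection on $\mathcal C(-,B[-1])$. Applying $\mathcal C(B[-n],-)$ and $\mathcal C(-,B[-1])$ to (3.2) gives the two sequences.

(2) Closed morphisms commute with $\alpha$ and $\beta$ in $K$, which proves necessity.

Conversely, assume $a[n]\delta_X=\delta_Yc$. By (1), $h^{n+1}X$ is the submodule of $\mathcal C(-,A[n])|_{\mathcal A}$ generated by $\delta_X$, and similarly for $Y$. Hence $c$ induces a map $h^{n+1}X\to h^{n+1}Y$. By (2.1), this map comes from a closed morphism $f$, and $c-f^{n+1}=d_Y^nu$ for some $u$. Then
$$f^0[n]\delta_X=\delta_Yf^{n+1}=\delta_Yc=a[n]\delta_X,$$
so $a-f^0=vd_X^0$ for some $v$, by (1). Add to $f$ the boundary of the homotopy whose only components are representatives of $u$ and $v$. The result has ends $(a,c)$.

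If $a=1$, the map on $h^{n+1}$ is an inclusion of submodules of $\mathcal C(-,A[n])|_{\mathcal A}$. It is an equality if also $c=1$. If $c=1$, the map on $h_0$ is an inclusion of submodules of $\mathcal C(C,-[n])|_{\mathcal A}$.

(3) Necessity follows from (3.2). Conversely, complete $\delta[-n-1]$ to a triangle of the form (3.2), with $W\in\operatorname{tw}_{[1,n]}$. Lift $W\to C'[-n]$ to $K$ by (3.1), and let $V\in\operatorname{tw}_{[1,n+1]}$ be its cocone. Comparing triangles gives an isomorphism $\alpha\colon A'[-1]\to V$ in $\mathcal C$ such that $\alpha\circ\delta[-n-1]$ is the inclusion of the last term. Lift $\alpha$ by (3.1), and let $Z$ be its cone.

(4) Let $G$ be the two-term complex given by $g$ in degrees $n,n+1$, so that $G[n]$ is a cocone of $g$. If $G=\sigma_{\ge n}Z$ with $Z\in\mathcal S_\Phi$, then $G\cong(\sigma_{<n}Z)[-1]\in\mathcal U[-n]$. Conversely, an isomorphism $G'\to G$ in $\mathcal C$ with $G'\in\operatorname{tw}_{[1,n]}$ lifts by (3.1). The cone of the lift is the required $Z$. ∎

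We also record how $X\in\mathcal S_\Phi$ breaks into triangles in $\mathcal C$. For $0\le i\le n$, put
$$M^i=(\sigma_{\le i}X)[i]\cong(\sigma_{>i}X)[i+1]\in\mathcal A_{[-i,0]}\cap\mathcal A_{[0,n-i]}.$$
Inclusion and projection give $e^i\colon X^i\to M^i$ and $m^i\colon M^i\to X^{i+1}$, with $d_X^i=\pm m^ie^i$. They fit into triangles
$$M^{i-1}\xrightarrow{m^{i-1}}X^i\xrightarrow{e^i}M^i\to M^{i-1}[1]\qquad(1\le i\le n).\tag{3.3}$$
The maps $e^0$ and $m^n$ are invertible. By rigidity, $e^i$ is a right $\mathcal A$-approximation for $i<n$, and $m^i$ is a left $\mathcal A$-approximation for $i>0$.

**Proof of Theorem 1(b).** Totalization $\Phi\colon K\to H^0\mathscr C$ is rigid, and $\mathcal S_\Phi$ clearly satisfies (Ex0). The cocone of any $C\to A[n]$ lies in $\mathcal A[n-1]*\mathcal A\subseteq\mathcal U$. So Lemma 3.1(2),(3) give (Ex2).

For (Ex1), we show that $\mathcal U$ is extension-closed, as in [CLZZ, Lemma 4.3]. For $0\le i-j\le n-2$, every triangle defining an object of $\mathcal A[i]*\mathcal A[j]$ splits. Hence $\mathcal P=\mathcal A*\dots*\mathcal A[n-2]$ is extension-closed. Since $\mathcal U=\mathcal P*\mathcal A[n-1]=\mathcal A*\mathcal P[1]$, we get
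$$\mathcal U*\mathcal U=\mathcal P*(\mathcal A[n-1]*\mathcal A)*\mathcal P[1]\subseteq\mathcal P*\mathcal U*\mathcal P[1]=\mathcal U.$$
By Lemma 3.1(4) and the octahedral axiom, deflations compose. The argument for inflations is dual. ∎

## 4. The embedding theorem

From now on, $(\mathscr A,\mathcal S)$ is $n$-exact. A right $\mathcal A$-module is *effaceable* if each of its elements is killed by pullback along some deflation. By (Ex0) and (Ex1), these modules form a Serre subcategory. Effaceable left modules are defined using inflations. A *defect* is a module isomorphic to $h^{n+1}X$ for some $X\in\mathcal S$.

**Lemma 4.1.** *The defects are exactly the finitely presented effaceable modules. They are closed under kernels, cokernels and extensions in $\operatorname{Mod}\mathcal A$.*

*Proof.* Let $Y\in\mathcal S$. Represent an element of $h^{n+1}Y$ by $c\colon C\to Y^{n+1}$, and take an admissible $n$-pullback $X\to Y$ along $c$. Then $d_X^n$ kills the element, and $h^{n+1}X$ is the submodule it generates. So defects are effaceable. Since $\mathcal A$ is additive, every finitely generated module is generated by one element. Thus finitely generated submodules of defects are defects.

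Conversely, suppose $\operatorname{coker}\mathcal A(-,g)$ is effaceable. Then some deflation $p$ factors through $g$. The morphism $[g\ \ p]$ has the same cokernel and is a deflation by (2.2). So the cokernel is a defect.

Finitely presented effaceable modules are closed under cokernels and extensions. The image of a map of defects is finitely generated, hence a defect, hence finitely presented. The kernel is therefore finitely generated, and so is a defect. ∎

Let $\mathcal N\subseteq K$ consist of the objects whose modules $h^i$ are all defects and almost all zero. It is triangulated by Lemma 4.1. Truncation for the standard t-structure writes each $N\in\mathcal N$ as an iterated extension of the objects $(h^iN)[-i]$, which are shifts of admissible sequences. So $\mathcal N$ is closed under truncation, and it is the triangulated subcategory generated by $\mathcal S$. The latter description is self-dual. We have $D=K/\mathcal N$. Let $Q\colon K\to D$ be the quotient functor.

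**Lemma 4.2.** *The functor $Q$ is rigid. For every $X\in K$, the map $h^iX\to D(-,X[i])|_{\mathcal A}$ has effaceable kernel and cokernel.*

*Proof.* Let $A,B\in\mathcal A$. A morphism $A\to N$ with $N\in\mathcal N$ factors through $N'=\tau_{\le0}N\in\mathcal N$. This object is an iterated extension of objects $Y[m]$ with $Y\in\mathcal S$ and $m\ge n+1$. Since $K(Y[m],B[j])=0$ for $j\ne m$, we have
$$K(N',B[j])=0\qquad(j\le n).\tag{4.1}$$

Let $i<n$. A morphism $A\to B[i]$ killed by $Q$ factors through $\mathcal N$, so it is zero by (4.1).

A morphism $A\to B[i]$ in $D$ is a roof $A\leftarrow W\to B[i]$, where $W$ is the cocone of some $A\to N$ with $N\in\mathcal N$. Refining the roof, we may replace $N$ by $N'$. The composite $N'[-1]\to W\to B[i]$ vanishes by (4.1). Hence $W\to B[i]$ factors through $W\to A$, and the roof comes from $K$. So $Q$ is rigid.

For the second statement, note that each $A\to N$ with $N\in\mathcal N$ is killed by a deflation. This settles the kernel. For the cokernel, write a morphism of $D$ as $A\to X'\leftarrow X[i]$, where the second arrow has cone $N\in\mathcal N$. After precomposition with a deflation killing $A\to X'\to N$, the first arrow lifts to $X[i]$ in $K$. ∎

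**Proof of Theorem 1(a).** Apply §3 to $Q$. Clearly $\mathcal S\subseteq\mathcal S_Q$.

Let $\delta\in D(C,A[n])$. Since $h^nA=0$, Lemma 4.2 gives $Y\in\mathcal S$ with $Y^{n+1}=C$ and $\delta d_Y^n=0$. By Lemma 3.1(1), $\delta=a[n]\delta_Y$ for some $a$. An admissible $n$-pushout along $a$ gives $Z\in\mathcal S$ with $\delta_Z=\delta$. Lemma 3.1(3) now proves (R).

Given $X\in\mathcal S_Q$, choose $Z\in\mathcal S$ with $\delta_Z=\delta_X$. Lemma 3.1(2) and (Ex0) give $X\in\mathcal S$. Hence $\mathcal S=\mathcal S_Q$.

By Lemma 3.1(2), $X\mapsto\delta_X$ induces a natural injection $\mathbb E(C,A)\to D(C,A[n])$, and we have shown that it is onto. It is additive, as is any natural transformation between additive functors. ∎

## 5. The ambient exact dg category

**Lemma 5.1.** *Let $X\in K_{[a,b]}$ with $b-a\ge n$, and suppose $h^bX$ is effaceable. Then there is a triangle $X'\to X\to Y[n+1-b]\to X'[1]$ in $K$ with $Y\in\mathcal S$ and $X'\in K_{[a,b-1]}$.*

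*Proof.* By Lemma 4.1, $h^bX\cong h^{n+1}Y$ for some $Y\in\mathcal S$. By (2.1), this isomorphism comes from a map $X\to Y[n+1-b]$. Its cocone $X'$ has $h^iX'=0$ for $i\ge b$. Also $X'\in K_{[a,b+1]}$, because $Y[n-b]\in K_{[b-n,b+1]}$.

Now suppose $Z\in\operatorname{tw}_{[a,c]}$ with $c-a\ge2$ and $h^cZ=0$. Then $Z^c[-c]\to Z$ is zero, so $\sigma_{<c}Z\cong Z\oplus Z^c[1-c]$. Thus $Z$ is isomorphic to the cone of a map $Z^c[1-c]\to\sigma_{<c}Z$, and this cone lies in $K_{[a,c-1]}$.

Apply this observation to $X'$, first with $c=b+1$ and then with $c=b$. ∎

Define subcategories of $D$ by
$$D_{\le b}=\{X: D(-,X[i])|_{\mathcal A}\text{ is effaceable for all }i>b\},$$
$$D_{\ge a}=\{X: D(X[i],-)|_{\mathcal A}\text{ is effaceable for all }i<a\}.$$
Both are closed under extensions and summands. By Lemma 4.2 and its dual, one may use $h^iX$ and $h_iX$ in these definitions instead. In particular, $\mathcal A_{[a,b]}\subseteq D_{\ge a}\cap D_{\le b}$.

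**Proposition 5.2.** *If $b-a\ge n-1$, then $\mathcal A_{[a,b]}=D_{\ge a}\cap D_{\le b}$.*

*Proof.* Represent an object of the right side by $X\in K_{[a',b']}$, with $a'\le a$ and $b'\ge b$. If $b'>b$, then $b'-a'\ge n$ and $h^{b'}X$ is effaceable. Lemma 5.1 lowers $b'$ without changing $a'$ or the isomorphism class in $D$. Dually, if $a'<a$, we can raise $a'$ without changing $b'$. Repeat until $[a',b']=[a,b]$. ∎

It follows that
$$\mathcal E=\mathcal A_{[1-n,0]}\cap\mathcal A_{[0,n-1]}=D_{\le0}\cap D_{\ge0}.$$
So $\mathcal E$ is closed under extensions and summands in $D$, and is therefore WIC. Let $\mathscr E$ be the exact dg category given by (C1). By Theorem 1, $\mathscr A\to\mathscr E$ is quasi-fully faithful.

**Corollary 5.3.** *For a morphism $g$ of $\mathcal A$, the following are equivalent: $g$ is an $\mathcal S$-deflation; $\operatorname{coker}\mathcal A(-,g)$ is effaceable; $g$ is a deflation of $\mathcal E$. The dual holds for inflations.*

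*Proof.* The cocone $G$ of $g$ lies in $K_{[0,1]}$, and $h^1G=\operatorname{coker}\mathcal A(-,g)$. So the last two conditions are equivalent. The first implies the second by Lemma 4.1. The third implies the first by Lemma 3.1(4), since $\mathcal E\subseteq\mathcal U$ and $\mathcal S=\mathcal S_Q$. ∎

The next lemma is used for both existence and uniqueness.

**Lemma 5.4.** *Let $\Psi\colon\mathscr C\to\mathscr C'$ be a morphism of pretriangulated dg categories. Let $\mathcal X$ be an additive subcategory generating $H^0\mathscr C$. Let $P$ be a class of morphisms of $\mathcal X$ that contains the identities, is closed under composition, and has cones in $\mathcal X[1]*\dots*\mathcal X[m]$ for some $m\ge 1$. Suppose that, for $X,Y\in\mathcal X$:*

* *$\Psi$ is bijective on $\operatorname{Hom}(X,Y[i])$ for $i\le0$;*
* *for $i>0$, each element of $\operatorname{Hom}(X,Y[i])$ and of $\operatorname{Hom}(\Psi X,\Psi Y[i])$ is killed by pullback along a member of $P$.*

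*Then $\Psi$ is quasi-fully faithful.*

*Proof.* After a cofibrant replacement, $\Psi$ is a dg functor. Fix $Y\in\mathcal X$ and consider the cohomological functor
$$L^i(X)=H^i\operatorname{Cone}\big(\mathscr C(X,Y)\to\mathscr C'(\Psi X,\Psi Y)\big).$$
On $\mathcal X$ we have $L^i=0$ for $i<0$. By the long exact sequence and closure under composition, every element of every $L^i(X)$, with $X\in\mathcal X$, is killed by a member of $P$.

Suppose $L^j|_{\mathcal X}=0$ for all $j<i$. Then $L^i$ vanishes on the cone of each $p\in P$, so $L^i(p)$ is injective. Hence $L^i|_{\mathcal X}=0$. By induction, all $L^i$ vanish on $\mathcal X$. The claim follows because $\mathcal X$ generates. ∎

**Proof of Theorem 2(a).**

*Approximations.* Let $E\in\mathcal E\cap\mathcal A_{[-m,0]}$ with $1\le m\le n-1$. Every $E\in\mathcal E$ qualifies for $m=n-1$. There is a triangle
$$E'\to A\to E\to E'[1],\qquad A\in\mathcal A,\quad E'\in\mathcal A_{[1-m,0]}.\tag{5.1}$$
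Here $E'\in D_{\le0}$, and $E'\in\mathcal E[-1]*\mathcal A\subseteq D_{\ge0}$. Thus $E'\in\mathcal E$ and $A\to E$ is a deflation. It is a right $\mathcal A$-approximation because $D(\mathcal A,E'[1])=0$. Left approximations are obtained dually.

*Higher extensions.* Apply Lemma 5.4 to the morphism $\mathscr D^b(\mathscr E)\to\mathscr D$ given by (C2), with $\mathcal X=\mathcal E$ and $P$ the deflations of $\mathcal E$. It remains to check that an element of $D(E,E_1[i])$, with $E,E_1\in\mathcal E$ and $i>0$, is killed by a deflation. First pull it back along $A\to E$ from (5.1). Since $E_1\in D_{\le0}$, the result is killed by an $\mathcal S$-deflation, which lies in $P$ by Corollary 5.3.

As $\mathcal E$ generates $D$, we obtain $\mathscr D^b(\mathscr E)\simeq\mathscr D$. In particular, $\mathbb E^i_{\mathcal E}=D(-,-[i])$.

*Orthogonality.* Let $\widehat{\mathcal A}\subseteq\mathcal E$ consist of the objects $E$ with $E\oplus A\in\mathcal A$ for some $A\in\mathcal A$. This is the weak idempotent completion of $\mathcal A$. It has no self-extensions in degrees $1,\dots,n-1$, and the approximations above are also $\widehat{\mathcal A}$-approximations.

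Suppose $E\in\mathcal E\cap\mathcal A_{[-m,0]}$, with $0\le m\le n-1$, and $D(E,\mathcal A[i])=0$ for $0<i<n$. We show that $E\in\widehat{\mathcal A}$ by induction on $m$. The case $m=0$ is clear. For $m>0$, the last map of (5.1) vanishes, so $A\cong E\oplus E'$. Then $E'$ satisfies the same vanishing, and $E'\oplus A_1\in\mathcal A$ for some $A_1\in\mathcal A$ by induction. Since $E\oplus(E'\oplus A_1)\cong A\oplus A_1$, we get $E\in\widehat{\mathcal A}$. The other orthogonal is treated dually. Thus $\widehat{\mathcal A}$ is $n$-cluster tilting.

*The induced structure.* By Corollary 5.3, the induced class contains $\mathcal S$. Conversely, let $X$ be $n$-exact with $d_X^n$ a deflation of $\mathcal E$. Then $h^{n+1}X$ is a defect, so $X\in\mathcal N$. Hence $X\in\mathcal S_Q=\mathcal S$. ∎

**Proof of Theorem 2(b).** The inclusion extends to a morphism $\operatorname{tw}\mathscr A\to\mathscr D^b(\mathscr F)$. By (C2), the induced triangle functor $\Phi$ is rigid.

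*Step 1: $\mathcal F\subseteq\mathcal A_{[1-n,0]}\cap\mathcal A_{[0,n-1]}$.* Starting from $F_0\in\mathcal F$, choose conflations $F_{j+1}\to A_j\to F_j$ given by right approximations. Then $\mathbb E^1_{\mathcal F}(\mathcal A,F_{j+1})=0$, and
$$\mathbb E^{i+1}_{\mathcal F}(\mathcal A,F_{j+1})\cong\mathbb E^i_{\mathcal F}(\mathcal A,F_j)\qquad(1\le i\le n-2).$$
Hence $F_{n-1}\in\mathcal A$ and $F_0\in\mathcal A_{[1-n,0]}$. The other inclusion is dual.

*Step 2: $\Phi$ kills $\mathcal S$, and each $\mathcal F$-deflation $g$ between objects of $\mathcal A$ is an $\mathcal S$-deflation.* By Step 1 and Lemma 3.1(4), $g=d_X^n$ for some $X\in\mathcal S_\Phi$. In (3.3) we have $M^{n-1}\in\mathcal F$. If $M^i\in\mathcal F$ with $0<i<n$, then the right approximation $e^i$ is a deflation by (C3), so $M^{i-1}\in\mathcal F$. Thus $M^1\in\mathcal F$, the map $d_X^0$ is an inflation, and $X\in\mathcal S$.

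Given $Y\in\mathcal S$, apply this to $g=d_Y^n$. Then $Y\cong X$ in $K$ by (2.1), so $\Phi Y=0$.

*Step 3: the derived categories agree.* By the universal property of the dg quotient [Dr], we obtain $\mathscr D\to\mathscr D^b(\mathscr F)$. Apply Lemma 5.4 with $\mathcal X=\mathcal A$ and $P$ the $\mathcal S$-deflations. Their cones lie in $\mathcal U[1]$. Positive extensions between objects of $\mathcal A$ in $D$ are effaceable by Lemma 4.2. An element of $\mathbb E^i_{\mathcal F}(A,B)$ is killed by an $\mathcal F$-deflation $F\to A$. Composing with a deflation $A'\to F$, where $A'\in\mathcal A$, gives a member of $P$ by Step 2.

So the morphism is quasi-fully faithful, and by Step 1 it is a quasi-equivalence. Identify the two derived categories. Step 1 then says that $\mathcal F\subseteq\mathcal E$.

*Step 4: $\mathcal E\subseteq\mathcal F$.* We show that $\mathcal E\cap\mathcal A_{[0,m]}\subseteq\mathcal F$ by induction on $m\le n-1$. The case $m=0$ is clear. For $m>0$ and $E$ in this intersection, the dual of (5.1) gives a triangle
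$$E\to A\xrightarrow{g}E'\to E[1]$$
with $E'\in\mathcal F$ by induction. Choose an $\mathcal F$-deflation $A'\to E'$ with $A'\in\mathcal A$. Since $E\in D_{\le0}$, the composite $A'\to E[1]$ is killed by an $\mathcal S$-deflation $A''\to A'$. Thus the $\mathcal F$-deflation $A''\to E'$ factors through $g$. By (C3), $g$ is an $\mathcal F$-deflation, so $E\in\mathcal F$.

Both $\mathscr E$ and $\mathscr F$ now arise by (C1) from the same subcategory of $\mathscr D$. ∎

**Remark 5.5.** If $\mathscr A$ has no negative cohomology, neither has $\mathscr E$, because $D(\mathcal A_{[1-n,0]},\mathcal A_{[0,n-1]}[-i])=0$ for $i>0$. This recovers Kvamme's realization theorem. If $\mathscr A$ is $n$-stable, every module is effaceable, so $\mathcal E=D$. This is the case treated by Tomonaga.

## 6. Proof of Theorem 3

### (a) ⇔ (b)

We use the axioms of [HLN1, Definitions 2.22 and 2.32]. Condition (b) is part of axiom (R1), so (a) implies (b).

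Assume (b), and identify $\mathbb E$ with $D(-,-[n])$. Axiom (R0), that morphisms of extensions lift, follows from Lemma 3.1(2). Axiom (R1), that each $\langle\bar X,\delta_X\rangle$ is an $n$-exangle, is (b) together with Lemma 3.1(1). Axiom (R2), on the trivial sequences, follows from (Ex0).

For (EA1), let $g$ be the last differential of an $(n+2)$-term complex homotopy equivalent to $\bar X$, where $X\in\mathcal S$. Then $\operatorname{coker}\mathcal A(-,g)\cong h^{n+1}X$, so $g$ is an $\mathcal S$-deflation by Corollary 5.3. Thus the $\mathfrak s$-deflations are the $\mathcal S$-deflations, and they compose. The argument for inflations is dual.

Axiom (EA2) is independent of the chosen representatives [HLN1, Remark 2.33]. So take $X,Y\in\mathcal S$ with $X^0=Y^0=A$ and $\delta_X=\delta_Yc$. Let $f\colon X\to Y$ have ends $(1,c)$, and put
$$Z=\operatorname{Cone}(\sigma_{\ge1}f)\in\operatorname{tw}_{[0,n+1]}.$$
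Then $\bar Z$ is the mapping cone in (EA2). We must show that it realizes $d_X^0[n]\delta_Y$.

In $K$ we have $(\sigma_{\ge1}f)\alpha_X=\alpha_Y$. Hence $\sigma_{\ge1}f$ is invertible in $D$, and $Z\in\mathcal S$. The same equation makes $(\alpha_X,1)$ a homotopy commutative square from $\alpha_Y$ to $\sigma_{\ge1}f$. The induced map of cones $Y\to Z$ has ends $(d_X^0,1)$. So $\delta_Z=d_X^0[n]\delta_Y$. The dual axiom follows dually.

### (b) ⇔ (c)

By duality, it suffices to compare the first halves of (b) and (c).

For $X\in K$, let $r^iX(B)$ be the $i$-th cohomology of the kernel of the surjective chain map
$$(\operatorname{tw}\mathscr A)(B,X)\to\mathcal A(B,\bar X).$$
This kernel is a dg functor of $X$, so $r^*$ is cohomological on $K$. Writing $\bar h^iX=H^i\mathcal A(-,\bar X)$, we have an exact sequence
$$r^iX\to h^iX\to\bar h^iX\to r^{i+1}X\to h^{i+1}X.\tag{6.1}$$
For $A\in\mathcal A$, the module $r^iA$ is $H^i\mathscr A(-,A)$ if $i<0$, and zero otherwise. Hence
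$$r^iX=0\qquad\text{for }X\in K_{\le b}\text{ and }i\ge b.\tag{6.2}$$
For $X\in\mathcal S$, (6.1) and (6.2) give $\bar h^iX\cong r^{i+1}X$ for $i\le n$. The first half of (b) is therefore equivalent to
$$r^iX=0\qquad\text{for all }X\in\mathcal S\text{ and }i\ge2.\tag{6.3}$$

Assume (6.3), and represent $E\in\mathcal E$ by $Y\in\operatorname{tw}_{[0,n-1]}$. Since $E\in D_{\le0}$, we can apply Lemma 5.1 repeatedly, with $a=1-n$ and $b=n-1,\dots,1$. This gives, in $K$,
$$Y\in K_{\le0}*\mathcal S[n]*\dots*\mathcal S[2].$$
By (6.2) and (6.3), $r^0Y=0$. So, by (3.1) and (6.1), the map
$$D(B,E)=h^0Y(B)\to\bar h^0Y(B)\subseteq\mathcal A(B,Y^0)$$
is injective. This map is composition with the projection $E\to Y^0$, which proves the first half of (c).

Conversely, assume the first half of (c), and let $X\in\mathcal S$. The objects $M^i$ of (3.3) lie in $\mathcal E$. Let $u\colon B\to X^i$ satisfy $d_X^iu=0$, where $1\le i\le n$. Then $m^ie^iu=0$. Since $m^i$ is a left approximation, every morphism from $M^i$ to an object of $\mathcal A$ kills $e^iu$. By (c), $e^iu=0$. Hence $u$ factors through $m^{i-1}$. Since $e^{i-1}$ is a right approximation, $u$ factors through $d_X^{i-1}$. This proves the first half of (b).

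### Statements (i) and (ii)

Let $q\ge1$, and suppose $H^j\mathscr A=0$ for $-q<j<0$. Then $r^i$ vanishes on $K_{\le b}$ for $i>b-q$. For $X\in\mathcal S$, the truncation triangles give $r^iX=0$ for $i>n+1-q$, and
$$r^{n+1-q}X\cong\operatorname{coker}\big(H^{-q}\mathscr A(-,X^n)\to H^{-q}\mathscr A(-,X^{n+1})\big).\tag{6.4}$$
Taking $q=n$ shows that (V) implies (6.3). Taking $n=2$ and $q=1$ gives (ii). In both cases the other half is dual.

Suppose that $\mathscr A$ is $n$-stable and (V) fails. Let $q\ge1$ be minimal such that $H^{-q}\mathscr A(-,C)\ne0$ for some $C$. Then $q<n$. Since $0\to C$ is a deflation, (6.4) contradicts (6.3). This completes (i).

### Statement (iii)

Let $\mathcal M$ be a nonsplit ordinary $n$-exact category over a field $k$, with a nonzero projective $P$ and a nonzero injective $I$. For example, take the $n$-cluster tilting subcategory of modules over the linearly oriented algebra $kA_{n+1}/\mathrm{rad}^2$. It is an $n$-exact dg category by [MN, Proposition 6.18].

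Let $V$ be any graded vector space concentrated in negative degrees. Form the square-zero extension, with zero differential,
$$\mathscr A(B,B')=\mathcal M(B,B')\oplus\big(\mathcal M(P,B')\otimes V\otimes\mathcal M(B,I)\big).$$
Let $\mathcal S$ consist of the $X\in\operatorname{tw}_{[0,n+1]}$ for which $\bar X$ is admissible in $\mathcal M$.

For such $X$, the kernel of $(\operatorname{tw}\mathscr A)(B,X)\to\mathcal M(B,\bar X)$ is $\mathcal M(P,\bar X)\otimes V\otimes\mathcal M(B,I)$. It is acyclic because $P$ is projective. By induction on the number of terms of $W$, the map
$$(\operatorname{tw}\mathscr A)(W,X)\to\operatorname{Hom}^\bullet_{\mathcal M}(\bar W,\bar X)$$
is a surjective quasi-isomorphism for every twisted complex $W$. In particular, it is surjective on cycles. The dual statement holds because $I$ is injective.

Thus each $X\in\mathcal S$ is $n$-exact. Every complex over $\mathcal M$ is also a twisted complex over $\mathscr A$, so the $n$-pullbacks and $n$-pushouts of $\mathcal M$ lift, giving (Ex2). Axioms (Ex0) and (Ex1) are inherited from $\mathcal M$.

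Condition (b) holds because each $\bar X$ is $n$-exact in $\mathcal M$. On the other hand, $H^i\mathscr A(I,P)\neq0$ whenever $V^i\ne0$. Choose $V$ nonzero in every negative degree. ∎

## 7. Proof of Theorem 4

**The category.** Let $\mathcal B$ be the abelian category of bounded complexes of vector spaces of at most countable dimension over a field. Each object is the direct sum of its cohomology and an acyclic complex. The acyclic complexes are the projective-injective objects, and
$$\operatorname{Ext}^i_{\mathcal B}(U,V)=\bigoplus_j\operatorname{Hom}(H^jU,H^{j+i}V)\qquad(i>0).$$

Let $\widehat{\mathcal M}$ consist of the complexes with cohomology only in degrees divisible by $n$. It is $n$-cluster tilting. The orthogonality conditions follow from the formula. For a stalk complex in a degree outside $n\mathbb Z$, an epimorphism from an acyclic complex is a right approximation, and dually. By [J, Theorems 3.16 and 4.4], $\widehat{\mathcal M}$ is $n$-exact, with all $n$-exact sequences admissible.

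Define the additive subcategory
$$\mathcal M=\{U\in\widehat{\mathcal M}: H^0U\text{ is zero or infinite-dimensional}\}.$$
Let $T$ be a space of countably infinite dimension, placed in degree $0$. Then $U\oplus T\in\mathcal M$ for every $U\in\widehat{\mathcal M}$. So a sequence in $\mathcal M$ is $n$-exact in $\mathcal M$ if and only if it is $n$-exact in $\widehat{\mathcal M}$.

Since $n\ge2$, adding copies of $T\xrightarrow{1}T$ moves any $n$ consecutive terms of a sequence into $\mathcal M$ without changing the other terms. Apply this to the first or last $n$ terms. It shows that an admissible epimorphism or monomorphism of $\widehat{\mathcal M}$ between objects of $\mathcal M$ belongs to an $n$-exact sequence in $\mathcal M$. Applied to the middle $n$ terms, it shows that $n$-pullbacks and $n$-pushouts can be chosen in $\mathcal M$. Hence $\mathcal M$, with all its $n$-exact sequences, is an $n$-exact category.

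Truncated injective and projective resolutions of $T$ in $\mathcal B$ give an admissible monomorphism $\iota\colon T\to I$ and an admissible epimorphism $p\colon P\to T$ of $\mathcal M$, with $I$ and $P$ acyclic.

**The obstruction.** Suppose that $\mathcal M$ is $n$-cluster tilting in an exact category $\mathcal F$ that induces its $n$-exact structure. Let $\widehat{\mathcal F}$ be the weak idempotent completion. The admissible sequences of an induced structure are acyclic in $\widehat{\mathcal F}$ [Kv], and this is the only property of the induced structure that we use. Recall that $\mathcal F$ is extension-closed in $\widehat{\mathcal F}$ [TT, A.9.1], and that each object of $\widehat{\mathcal F}$ lies in $\mathcal F$ after adding a suitable object of $\mathcal F$.

Put $Z=\operatorname{coker}\iota$ and $L=\ker p$ in $\widehat{\mathcal F}$. Choose $F\in\mathcal F$ with $Z\oplus F\in\mathcal F$, and a conflation $F\to M_1\to F'$ in $\mathcal F$ with $M_1\in\mathcal M$. The conflation $Z\oplus F\to Z\oplus M_1\to F'$ shows that $Z\oplus M_1\in\mathcal F$. Dually, $L\oplus M_2\in\mathcal F$ for some $M_2\in\mathcal M$.

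Put $M=M_1\oplus M_2\oplus T$. Then $Z\oplus M$ and $L\oplus M$ lie in $\mathcal F$. Also $M\cong T\oplus M'$, with $M'\in\mathcal M$ and $H^0M'=0$.

Choose a linear injection $u\colon T\to T$ with one-dimensional cokernel. It is a split monomorphism in $\mathcal M$. Let $V$ be its cokernel in $\widehat{\mathcal F}$, so that $T\cong T\oplus V$. Take the direct sum of the three conflations
$$T\oplus V\to I\oplus V\to Z,\qquad L\to P\to T,\qquad M'\to M'\oplus M'\to M'.$$
Its end terms are isomorphic to $L\oplus M$ and $Z\oplus M$. Hence its middle term
$$Y=V\oplus I\oplus P\oplus M'\oplus M'$$
lies in $\mathcal F$. Since $Y\oplus T\in\mathcal M$, and cluster tilting subcategories are closed under summands, $Y\in\mathcal M$. We obtain a split exact sequence in $\mathcal M$,
$$0\to T\xrightarrow{(u,0)}T\oplus(I\oplus P\oplus M'\oplus M')\to Y\to0.$$
Applying the additive functor $H^0$ on $\mathcal M$ gives $\dim H^0Y=1$. This contradicts the definition of $\mathcal M$. ∎
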